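# Rational dilation on symmetrized polydiscs and other reflection quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal constructed an explicit normal boundary dilation for every operator pair having the symmetrized bidisc as a spectral set. We determine how far this theorem extends. For every $n\ge3$ we give explicit $3\times3$ matrices that have the symmetrized polydisc $\Gamma_n$ as a spectral set but have no such dilation. The size is optimal. Among all quotients of bounded symmetric domains by finite reflection groups, we show that rational dilation holds only on the disc, the bidisc and the symmetrized bidisc. For the remaining quotients of the bidisc we characterize the pairs that dilate and extend Pal's construction to all of them.

## 1. Introduction

Let $X\subset\mathbb C^n$ be compact and polynomially convex. A commuting tuple $T$ on a Hilbert space $H$ is an *$X$-contraction* if $\|f(T)\|\le\|f\|_X$ for all polynomials $f$. We say that $T$ *dilates* if there is a commuting normal tuple $N$ on a larger space, with spectrum in the Shilov boundary $bX$, such that $f(T)=P_Hf(N)|_H$ for all polynomials $f$. *Rational dilation holds on $X$* if every $X$-contraction dilates. By the Oka–Weil theorem, using rational functions gives the same notions.

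Put
$$c_X(T)=\sup\{\|F(T)\|: F\text{ a matrix polynomial},\ \|F\|_X\le1\}.$$
By Arveson's theorem [4], $T$ dilates if and only if $c_X(T)\le1$.

The symmetrized polydisc is $\Gamma_n=\pi(\overline{\mathbb D}^n)$, where $\pi=(s_1,\dots,s_n)$ consists of the elementary symmetric polynomials.

### Previous results

Rational dilation holds on $\overline{\mathbb D}$ (Sz.-Nagy [19]), on $\overline{\mathbb D}^2$ (Andô [3]) and on $\Gamma_2$ (Agler–Young [2]). Building on [6], Pal [13, Theorem 4.3] constructed the dilation of a $\Gamma_2$-contraction $(S,Q)$ explicitly, on the minimal unitary dilation space of $Q$. See also [7].

Rational dilation fails on the tridisc (Parrott [15]) and on the unit ball of every norm in dimension at least three [17, 18]. In 2026 Mandal and Ray [12] proved that it fails on the tetrablock. Failure on the pentablock and hexablock followed [20].

For $\Gamma_3$, a counterexample was announced in [14]. It relies on the necessity of a commutator identity for the fundamental operators. Mandal and A. Pal [11] showed that this identity is not necessary for dilation, as Ball and Sau [5] had done for the parallel argument on the tetrablock. Paul [16] recently showed that commutativity of the fundamental operators is not necessary either. I know of no valid earlier resolution of the problem on $\Gamma_n$ for any $n\ge3$.

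The domains $\mathbf\Theta_n$, which are the quotients of $\mathbb D^n$ by the reflection groups $G(m,p,n)$, are studied in [9]. For them, Gupta, A. Pal and Paul [10] give conditional dilations, necessary conditions, and a criterion for pure isometric dilations.

### New results

Write $E_{ij}$ for the matrix units.

**Theorem A.** *For $n\ge3$ define $S_1,\dots,S_n\in M_3(\mathbb C)$ by*
$$I+\sum_{k=1}^nS_kx^k=(1+x)^{n-3}\Big(I+\tfrac95E_{12}\,x+\tfrac65E_{13}\,x^2\Big).$$
*Then $(S_1,\dots,S_n)$ is a $\Gamma_n$-contraction that does not dilate.*

The size is optimal, because every $\Gamma_n$-contraction of $2\times2$ matrices dilates (Agler [1, Theorem 1.9]; see [16]).

Now let $\Omega\subset\mathbb C^n$ be a bounded symmetric domain, realized as the open unit ball of a norm. Let $G$ be a finite group of linear automorphisms of $\Omega$ generated by reflections, that is, by maps fixing a hyperplane pointwise. By the Chevalley–Shephard–Todd theorem, the invariant polynomials form a polynomial ring $\mathbb C[\theta_1,\dots,\theta_n]$. We call $X=\theta(\overline\Omega)$ a *reflection quotient*. Another choice of $\theta$ changes $X$ by a polynomial automorphism, which does not affect rational dilation. Examples are $\Gamma_n$, $\overline{\mathbf\Theta}_n$ and the closed tetrablock.

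**Theorem B.** *Rational dilation holds on a reflection quotient $X$ if and only if a polynomial automorphism maps $X$ onto $\overline{\mathbb D}$, $\overline{\mathbb D}^2$ or $\Gamma_2$. In every other case there is a counterexample consisting of finite matrices.*

*For the quotient of $\mathbb D^n$ by $G(m,p,n)$ with $n\geq2$, it holds exactly when $n=2$ and $p=1$. For every reflection quotient of $\mathbb D^n$, the supremum of $c_X(S)$ over $X$-contractions $S$ is at least $\sqrt{n/2}$.*

This contains the failure on the tetrablock [12] as one case.

Apart from the bidisc itself, the reflection quotients of the bidisc are the sets
$$X_p=\{(z^p+w^p,\ zw):|z|,|w|\le1\},\qquad p\ge1,$$
and $X_1=\Gamma_2$. For a contraction $Q$ put $D=(I-Q^*Q)^{1/2}$ and $\mathcal D=\overline{\operatorname{ran}}\,D$.

**Theorem C.** *Let $p\ge1$, and let $S,Q$ commute, with $\|Q\|\le1$ and spectral radius $r(S)\le2$. The following are equivalent.*

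1. *$(S,Q)$ has a normal $bX_p$-dilation.*
2. *It has such a dilation $(T,U)$ in which $U$ is the minimal unitary dilation of $Q$.*
3. *There is a polynomial $F(\lambda)=\sum_{k=0}^pF_k\lambda^k$ with coefficients in $B(\mathcal D)$ such that $F_k^*=F_{p-k}$, $\max_{|\lambda|=1}\|F(\lambda)\|\le2$, and*
$$S-S^*Q^p=\sum_{j,k\ge0,\ j+k<p}Q^{*j}DF_kDQ^{j+k}.\tag{1}$$

*The dilations in 2 correspond bijectively to the polynomials in 3, through formulas (5) and (7) below.*

For $p=1$, condition 3 holds for every $\Gamma_2$-contraction [6, 13], and our operator $T$ is Pal's. Equation (1) is the two-variable case of the fundamental equations of [10], and the sufficiency argument is of the same kind as those in [6, 10, 13]. The contribution of Theorem C is the equivalence, with no purity hypothesis, together with the parametrization.

## 2. Preliminaries

Reflection quotients are polynomially convex. Indeed, $\theta$ maps $\mathbb C^n$ onto $\mathbb C^n$. Given $z\notin\overline\Omega$, choose a linear form $\ell$ with $\ell(z)=1>\|\ell\|_{\overline\Omega}$. The invariant polynomial $1-\prod_{g\in G}(1-(\ell\circ g)^N)$ equals $1$ at $z$, and it is small on $\overline\Omega$ for large $N$.

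We use F. Wiener's classical inequality: if $\sum c_k\lambda^k$ is bounded by $1$ on $\mathbb D$, then
$$|c_k|\le1-|c_0|^2\qquad(k\ge1).\tag{2}$$

Our counterexamples are built from nilpotent tuples, following Parrott [15], Misra and Paulsen (see [17]). The next reduction is standard.

**Lemma 1.** *Let $0\in X$ and let $T$ be a commuting tuple of nilpotent matrices. Suppose $\|f(T)\|\le1$ for all polynomials with $f(0)=0$ and $\|f\|_X\le1$. Then $T$ is an $X$-contraction.*

*Proof.* Let $f$ be a polynomial with $\|f\|_X<1$. Put $a=f(0)$ and $g=(f-a)/(1-\bar af)$. The polynomials $g_N=(f-a)\sum_{k\le N}(\bar af)^k$ vanish at $0$ and converge to $g$ uniformly on $X$. Since $f(T)$ has spectrum $\{a\}$, also $g_N(T)\to g(T)$. So $g(T)$ is a contraction, and hence so is $f(T)=(g(T)+a)(I+\bar ag(T))^{-1}$. ∎

## 3. Proof of Theorem A

First let $n=3$, so that $S=(\frac95E_{12},\frac65E_{13},0)$. The product of any two entries of $S$ is zero. Consider the symmetric polynomials
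$$m=\frac13\sum_jz_j=\frac{s_1}3,\qquad v=\frac13\sum_j(z_j-m)^2=\frac{2s_1^2-6s_2}9 .$$
We identify polynomials on $\Gamma_3$ with symmetric polynomials in $z$. Then $m(S)=\frac35E_{12}$ and $v(S)=-\frac45E_{13}$.

**Step 1: $S$ is a $\Gamma_3$-contraction.** Let $f$ be a symmetric polynomial with $f(0)=0$ and $|f|\le1$ on $\overline{\mathbb D}^3$. Write
$$f=am+bv+cm^2+(\text{terms of degree at least 3 in }z).$$
Then $f(S)=\frac35aE_{12}-\frac45bE_{13}$.

For $z\in\overline{\mathbb D}^3$, the function $\lambda\mapsto f(\lambda z)/\lambda$ is bounded by $1$ on $\mathbb D$. By (2),
$$|bv(z)+cm(z)^2|\le1-|a|^2|m(z)|^2 .$$
Put $x=|a|^2$. At $z=(1,1,1)$ we have $m=1$ and $v=0$, so $|c|\le1-x$. In particular $x\le1$. At $z=(1,1,-1)$ we have $m=\frac13$ and $v=\frac89$, so $|8b+c|\le9-x$. Together these give $4|b|\le5-x$. Therefore
$$25\|f(S)\|^2=9x+16|b|^2\le9x+(5-x)^2=25-x(1-x)\le25 .$$
Lemma 1 applies.

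**Step 2: $S$ does not dilate.** On $\overline{\mathbb D}^3$,
$$|v|\le\frac13\sum_j|z_j-m|^2\le1-|m|^2 .$$
If $|v(z)|=1$, then $m=0$ and $|\sum z_j^2|=3$. So $|z_1|=1$ and each $z_j=\pm z_1$. Three such numbers cannot sum to zero. Hence $M:=\max_{\overline{\mathbb D}^3}|v|$ satisfies $0<M<1$.

The row $F=(m,\ M^{-1/2}v)$ satisfies $FF^*\le|m|^2+|v|\le1$ on $\Gamma_3$. However,
$$\|F(S)\|^2=\frac9{25}+\frac{16}{25M}>1 .$$

**Step 3: from $n$ to $n+1$.** Define an injective affine map $\iota:\mathbb C^n\to\mathbb C^{n+1}$ by $\iota_k(s)=s_k+s_{k-1}$, where $s_0=1$ and $s_{n+1}=0$. It multiplies the generating polynomial by $1+x$, and $\iota(\pi(z))=\pi(z,1)$. So if $S$ is a $\Gamma_n$-contraction on $H$, then $\iota(S)$ is a $\Gamma_{n+1}$-contraction. It suffices to show that $S$ dilates whenever $\iota(S)$ does.

Using principal branches, consider
$$\exp\Big(-\prod_{j=1}^{n+1}(1-z_j)^{1/(2n+2)}\Big).$$
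This is a symmetric function in the polydisc algebra. It therefore equals $h\circ\pi$, where $h$ is a uniform limit of polynomials $q_k$ on $\Gamma_{n+1}$. The product vanishes if some $z_j=1$, and otherwise has argument in $[-\pi/4,\pi/4]$. So $h=1$ on $\iota(\Gamma_n)$, and $|h|<1$ on the rest of $\Gamma_{n+1}$.

Let $N$ be a normal boundary dilation of $\iota(S)$. Since $q_k\circ\iota\to1$ uniformly on $\Gamma_n$, we have $q_k(\iota(S))\to I$. Thus $P_Hh(N)|_H=I$. As $h(N)$ is a contraction, $H$ lies in $K'=\ker(h(N)-I)$, which is the spectral subspace of $N$ for the set $\iota(\Gamma_n)$.

Let $\kappa$ be an affine left inverse of $\iota$. Then $\kappa(N|_{K'})$ is a normal dilation of $S$ with spectrum in $\Gamma_n$. So $c_{\Gamma_n}(S)\le1$, and $S$ dilates. Theorem A follows by induction. ∎

## 4. Localization at a peak point

Let $X=\theta(\overline\Omega)$ be a reflection quotient. We show that counterexamples on $\overline\Omega$ descend to $X$ once they are moved close to a suitable boundary point.

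Let $T$ be a tuple of matrices with $T_iT_j=0$ for all $i,j$. For $f$ holomorphic near $0$ put $f(T)=f(0)I+\sum\partial_jf(0)T_j$. This is a unital homomorphism, and we apply it entrywise to matrix functions.

If $F$ is a bounded holomorphic matrix function on $\Omega$, the Fejér means of its homogeneous expansion are polynomials of norm at most $\|F\|_\Omega$. They converge to $F$ locally uniformly, and they are $G$-invariant if $F$ is.

**Proposition 2.** *Suppose such a tuple $T$ is an $\overline\Omega$-contraction. For every $\varphi\in\operatorname{Aut}\Omega$, the tuple $S^\varphi=(\theta\circ\varphi)(T)$ is an $X$-contraction, and*
$$\sup_\varphi c_X(S^\varphi)\ge c_{\overline\Omega}(T).$$

*Proof.* By Fejér approximation, $\|f(T)\|\le\|f\|_\Omega$ for all $f\in H^\infty(\Omega)$. Taking $f=q\circ\theta\circ\varphi$ with $q$ a polynomial proves the first claim.

Let $\mathcal A$ be the closure of the polynomials in $C(\overline\Omega)$. By Bishop's theorem [8], every element of a uniform algebra on a compact metric space attains its norm at a peak point. Apply this to a nonzero polynomial vanishing on the proper subspaces $\ker(g-I)$, $g\in G\setminus\{I\}$. We obtain a peak point $\xi$ with trivial stabilizer.

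Choose $h\in\mathcal A$ with $h(\xi)=1$ and $|h|<1$ elsewhere, and fix $\varepsilon>0$. The functions $h\circ g$ peak at distinct points. After replacing $h$ by a high power, we therefore have
$$\sum_{g\in G}|h(gz)|\le1+\varepsilon\qquad(z\in\overline\Omega).$$
In particular $\sum_{g\ne I}|h(g\xi)|\le\varepsilon$.

Since $\Omega$ is homogeneous, there are $\varphi_k\in\operatorname{Aut}\Omega$ with $\varphi_k(0)\to\xi$. By Montel's theorem and the maximum principle, $h\circ\varphi_k\to1$ locally uniformly. Since $h$ peaks only at $\xi$, it follows that $\varphi_k\to\xi$ locally uniformly.

Let $F$ be a matrix polynomial with $\|F\|_{\overline\Omega}\le1$, and define
$$F^{(k)}(z)=\sum_{g\in G}h(gz)\,F\big(\varphi_k^{-1}(gz)\big).$$
This function is holomorphic on $\Omega$, $G$-invariant, and bounded by $1+\varepsilon$. For large $k$ and all $z\in\frac12\overline\Omega$,
$$\|F^{(k)}(\varphi_k(z))-F(z)\|\le|1-h(\varphi_k(z))|+\sum_{g\ne I}|h(g\varphi_k(z))|\le2\varepsilon .$$
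Fix such a $k$. Cauchy's estimates give $\|(F^{(k)}\circ\varphi_k)(T)-F(T)\|\le C\varepsilon$, where $C$ depends only on $T$ and $\Omega$.

The Fejér means of $F^{(k)}$ have the form $P_N\circ\theta$, with matrix polynomials $P_N$ satisfying $\|P_N\|_X\le1+\varepsilon$. Moreover $P_N(S^{\varphi_k})\to(F^{(k)}\circ\varphi_k)(T)$ as $N\to\infty$. Hence
$$c_X(S^{\varphi_k})\ge\frac{\|F(T)\|-C\varepsilon}{1+\varepsilon}.$$
Since $\varepsilon$ and $F$ are arbitrary, the proposition follows. ∎

**Corollary 3.** *If $n\ge3$, or if $\Omega$ is the Euclidean ball $\mathbb B_2$, then some $X$-contraction of finite matrices does not dilate. If $\Omega=\mathbb D^n$, then $\sup_Sc_X(S)\ge\sqrt{n/2}$.*

*Proof.* By Proposition 2 it suffices to find suitable tuples on $\overline\Omega$. These are known from work of Paulsen and Ricard (see [17] and [18, Chapter 3]). We recall the constructions.

By John's theorem we may choose linear coordinates with $\mathbb B_n\subset\Omega\subset d\,\mathbb B_n$ and $d\le\sqrt n$. For the Euclidean ball take $d=1$. Define $a_j:\mathbb C^n\to\Lambda^2\mathbb C^n$ by $a_jx=e_j\wedge x$, so that $\|\sum\zeta_ja_j\|\le|\zeta|$. Put
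$$T_j=\begin{pmatrix}0&0\\a_j&0\end{pmatrix}.$$
If $f(0)=0$ and $\|f\|_\Omega\le1$, then $|\nabla f(0)|\le1$ by the Schwarz lemma. By Lemma 1, $T$ is an $\overline\Omega$-contraction.

The function $F(z)=d^{-1}\sum z_ja_j$ has norm at most $1$ on $\overline\Omega$. The operator $\sum a_j\otimes a_j$ maps $\sum_ie_i\otimes e_i$, of norm $\sqrt n$, to $2\sum_{i<j}(e_i\wedge e_j)\otimes(e_i\wedge e_j)$, of norm $\sqrt{2n(n-1)}$. So $\|F(T)\|\ge\sqrt{2(n-1)}/d$. This exceeds $1$ in the stated cases.

For $\Omega=\mathbb D^n$, replace the $a_j$ by anticommuting self-adjoint unitary matrices $u_j$. Now the Schwarz lemma gives $\sum|\partial_jf(0)|\le1$, so $T$ is again an $\overline\Omega$-contraction. The function $L(z)=\sum z_j\bar u_j$ satisfies $L^*L+LL^*=2|z|^2I\le2nI$ on the polydisc, whereas $\|L(T)\|=\|\sum\bar u_j\otimes u_j\|=n$. ∎

## 5. Quotients of the bidisc

By Andô's theorem, localization gives no obstruction when $\Omega=\mathbb D^2$. We construct counterexamples at the origin instead.

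Write $(s,q)$ for the coordinates on $X_p$. Taking $z=\lambda e^{i\alpha}$ and $w=\lambda e^{-i\alpha}$ shows that
$$(2t\lambda^p,\lambda^2)\in X_p\qquad(-1\le t\le1,\ |\lambda|\le1).\tag{3}$$
The points (3) with $|\lambda|=1$ form the image of the torus, which is the Shilov boundary (see [9]):
$$bX_p=\{(s,q):|q|=1,\ s=\bar sq^p,\ |s|\le2\}.\tag{4}$$

**Proposition 4.** *For every $p\ge2$ there is an $X_p$-contraction of $4\times4$ matrices that does not dilate.*

*Proof for $p\ge3$.* For $\alpha,\beta\ge0$, the matrix $\begin{pmatrix}\alpha&\beta\\\beta&0\end{pmatrix}$ is a contraction exactly when $\alpha+\beta^2\le1$. Put
$$V_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad V_2=\frac9{10}\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Q=V_1\otimes E_{12},\quad S=2V_2\otimes E_{12}.$$

Let $f=aq+bs/2+(\text{terms of degree at least 2 in }s,q)$ satisfy $\|f\|_{X_p}\le1$. Let $c$ be its coefficient of $q^{p/2}$, with $c=0$ for odd $p$. By (3), the two functions $f(\pm2\lambda^p,\lambda^2)/\lambda^2$ are bounded by $1$ on $\mathbb D$. Their constant term is $a$, and their coefficients of $\lambda^{p-2}$ are $c\pm b$. By (2), $|c\pm b|\le1-|a|^2$, so $|b|\le1-|a|^2$.

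Put $\alpha=|a|$. Since $(1-\alpha)(1+\alpha)^2\le\frac{32}{27}$ on $[0,1]$,
$$\alpha+\tfrac{81}{100}|b|^2\le\alpha+\tfrac{81}{100}\cdot\tfrac{32}{27}(1-\alpha)\le1 .$$
Replacing the entries of a matrix by their moduli does not decrease its norm. Hence $\|f(S,Q)\|=\|aV_1+bV_2\|\le1$. By Lemma 1, $(S,Q)$ is an $X_p$-contraction.

Next, the function
$$\Phi(z,w)=\begin{pmatrix}z&0\\0&w^{p-1}\end{pmatrix}\begin{pmatrix}3/5&4/5\\4/5&-3/5\end{pmatrix}\begin{pmatrix}w&0\\0&z^{p-1}\end{pmatrix}$$
is contractive on the closed bidisc. The average of $\Phi(z,w)$ and $\Phi(w,z)$ is
$$F(s,q)=\frac15\begin{pmatrix}3q&2s\\2s&-3q^{p-1}\end{pmatrix},$$
so $\|F\|_{X_p}\le1$. Since $Q^{p-1}=0$, compressing to the vectors $(e_1,0)$ and $(0,e_2)$ gives
$$\|F(S,Q)\|=\frac15\left\|\begin{pmatrix}3V_1&4V_2\\4V_2&0\end{pmatrix}\right\|\ge\left\|\begin{pmatrix}3/5&18/25\\18/25&0\end{pmatrix}\right\|>1,$$
because $\frac35+(\frac{18}{25})^2=\frac{699}{625}>1$. ∎

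*Proof for $p=2$.* Use the linear coordinates
$$x=\frac{q+is/2}{\sqrt2},\qquad y=\frac{q-is/2}{\sqrt2}.$$
Let $\rho=0.999$ and $\varepsilon=0.01$. In these coordinates our pair is
$$A=\rho E_{21}+\varepsilon E_{42},\qquad B=\rho E_{43}.$$
We have $AB=BA=B^2=A^3=0$ and $A^2=\rho\varepsilon E_{41}$.

Let $f(0)=0$ and $\|f\|_{X_2}\le1$, and let $a,b,c$ be the coefficients of $x,y,x^2$ in $f$. Then $f(A,B)=aA+bB+cA^2$. The Schwarz lemma on the two discs $(s,q)=(\pm2\lambda,\lambda)$ gives $|a\mp ib|\le1$. Hence $|a|^2+|b|^2\le1$.

The disc $\{y=0,\ |x|\le\frac12\}$ lies in $X_2$. Indeed, on it $|s|+|q|^2\le\frac1{\sqrt2}+\frac18<1$. So both roots of $u^2-su+q^2$ lie in $\mathbb D$, and they have square roots $z,w$ with $zw=q$. Cauchy's estimate on this disc gives $|c|\le4$.

The squared Hilbert–Schmidt norm of $f(A,B)$ is therefore
$$\rho^2(|a|^2+|b|^2)+\varepsilon^2|a|^2+\rho^2\varepsilon^2|c|^2\le\rho^2+17\varepsilon^2=0.999701<1 .$$
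By Lemma 1, the pair is an $X_2$-contraction.

Now let
$$F=\begin{pmatrix}x&0\\\frac12(x^2+y^2)&y\end{pmatrix}.$$
On $bX_2$ we have $s=2tq$ with $|q|=1$ and $-1\le t\le1$. Put $\kappa=\sqrt{(1+t^2)/2}$. The matrix of moduli of the entries of $F$ is then $\begin{pmatrix}\kappa&0\\1-\kappa^2&\kappa\end{pmatrix}$, whose singular values are $1$ and $\kappa^2$. So $\|F\|_{X_2}\le1$.

But $F(A,B)$ maps $(e_1,e_3)$, of squared norm $2$, to $(\rho e_2,\ \rho(1+\varepsilon/2)e_4)$, of squared norm $0.998001\times2.010025>2$. So $\|F(A,B)\|>1$. ∎

### Proof of Theorem B

By Cartan's classification, a bounded symmetric domain of dimension at most two, realized as a unit ball, is linearly equivalent to $\mathbb D$, $\mathbb D^2$ or $\mathbb B_2$. In view of Corollary 3, only the first two remain.

If $\Omega=\mathbb D$, then $\theta(z)=z^m$ and $X=\overline{\mathbb D}$.

Let $\Omega=\mathbb D^2$. Its linear automorphisms are the diagonal and antidiagonal unitary matrices. The reflections among them have the form $\operatorname{diag}(\zeta,1)$, $\operatorname{diag}(1,\zeta)$, or $(z,w)\mapsto(\alpha w,\alpha^{-1}z)$. If $G$ contains none of the last kind, then $\theta=(z^a,w^b)$ and $X=\overline{\mathbb D}^2$.

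Otherwise, after conjugation by a diagonal unitary, $G$ contains the flip $\sigma(z,w)=(w,z)$. Let $a$ and $m$ be the orders of the cyclic groups
$$\{\zeta:\operatorname{diag}(\zeta,1)\in G\}\ \subset\ \{\alpha:\operatorname{diag}(\alpha,\alpha^{-1})\in G\},$$
and put $p=m/a$. These diagonal matrices together with $\sigma$ generate every reflection in $G$. So they generate $G$, which is thus $G(m,p,2)$. Its basic invariants are $z^m+w^m$ and $(zw)^a$. Hence $X=X_p$.

If $p=1$, then $X=\Gamma_2$. If $p\ge2$, Proposition 4 gives a counterexample. Rational dilation holds on $\overline{\mathbb D}$, $\overline{\mathbb D}^2$ and $\Gamma_2$ by [19, 3, 2]. The lower bound $\sqrt{n/2}$ is in Corollary 3. ∎

## 6. The explicit dilation: proof of Theorem C

By (4), a commuting pair $(T,U)$ is normal with spectrum in $bX_p$ if and only if $U$ is unitary, $T=T^*U^p$ and $r(T)\le2$. Normality of $T$ is automatic here, since $T^*=TU^{-p}$.

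We recall the structure of the minimal dilations of $Q$ [19, Chapters I–II]. The minimal isometric dilation is
$$V(h\oplus g)=Qh\oplus(Dh+\lambda g)\quad\text{on }K_+=H\oplus H^2(\mathcal D).$$
Put $D_*=(I-QQ^*)^{1/2}$ and $\mathcal D_*=\overline{\operatorname{ran}}\,D_*$. The map $Jx=D_*x\oplus(-Q^*x)$ is a unitary from $\mathcal D_*$ onto $\ker V^*$. The minimal unitary dilation $U$ extends $V$ and acts on
$$K_0=K_+\oplus\bigoplus_{m\ge1}U^{-m}J\mathcal D_* .$$
The space $K_0\ominus K_+$ is also the closed span of the vectors $U^{*m}(U^*-Q^*)h$ with $m\ge0$ and $h\in H$.

Define $B:H\to H^2(\mathcal D)$ by $Bh=\sum_{j=0}^{p-1}\lambda^jDQ^{p-1-j}h$. Then
$$V^p=\begin{pmatrix}Q^p&0\\B&M_\lambda^p\end{pmatrix},$$
and the right side of (1) equals $B^*M_FB$, where $M_F$ is multiplication by $F$. The restriction of our dilation to $K_+$ will be
$$A=\begin{pmatrix}S&0\\M_F^*B&M_F\end{pmatrix}.\tag{5}$$

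For any operator $A=\begin{pmatrix}S&0\\C&M_F\end{pmatrix}$ with $F$ bounded and analytic, block multiplication gives
$$A=A^*V^p\iff M_F=M_F^*M_\lambda^p,\quad C=M_F^*B,\quad S-S^*Q^p=B^*M_FB.\tag{6}$$
The fourth block equation, $C^*M_\lambda^p=0$, follows from $C=M_F^*B$ and $B^*M_\lambda^p=0$. Comparing matrix entries shows that the first condition in (6) holds exactly when $F$ is a polynomial of degree at most $p$ with $F_k^*=F_{p-k}$.

**1 implies 3.** Let $(T,U)$ be any normal $bX_p$-dilation. Identify the smallest $U$-invariant and $U$-reducing subspaces containing $H$ with $K_+$ and $K_0$. The compression $T_0$ of $T$ to $K_0$ commutes with $U|_{K_0}$. For $h,h'\in H$ and $l,m\ge0$,
$$\langle TU^lh,\ U^{*m}(U^*-Q^*)h'\rangle=\langle SQ^{l+m+1}h,h'\rangle-\langle SQ^{l+m}h,Q^*h'\rangle=0 .$$
So $K_+$ is invariant under $T_0$. The operator $A=T_0|_{K_+}$ commutes with $V$ and has norm at most $2$. Compressing $T=T^*U^p$ to $K_+$ gives $A=A^*V^p$.

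Also $P_HA=SP_H$, as one checks on the vectors $U^lh$. So $A$ leaves $H^2(\mathcal D)$ invariant and commutes there with the shift. Its restriction is thus a multiplier $M_F$ with $\|F\|_\infty\le2$. Now (6) gives condition 3 and shows that $A$ has the form (5).

**3 implies 2.** Define $A$ by (5). By (6), $A=A^*V^p$. We first show that $AV=VA$.

Put $W=\sum_{k=0}^pF_kDQ^k$ and $E=DS-W$. Apply the map $R\mapsto R-Q^*RQ$ to both sides of (1). The sums over $j$ telescope, and using $F_k^*=F_{p-k}$ we obtain
$$D^2S-S^*D^2Q^p=DW-W^*DQ^p .$$
So $Y=DE$ satisfies $Y=Y^*Q^p$, and hence $Y=Q^{*p}YQ^p$. Iterating,
$$\langle Yh,h'\rangle=\langle EQ^{pl}h,\ DQ^{pl}h'\rangle\qquad(l\ge1).$$
The right side tends to $0$, because $\|DQ^jh'\|^2=\|Q^jh'\|^2-\|Q^{j+1}h'\|^2\to0$. Thus $DE=0$. Since $E$ has range in $\mathcal D$, we get $E=0$.

The operator $C=M_F^*B$ equals $\sum_{j=0}^{p-1}\lambda^jC_j$, where
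$$C_j=\sum_{k=j+1}^pF_kDQ^{k-1-j}.$$
Put $C_p=0$. The only possibly nonzero block of $AV-VA$ is the lower left one, $CQ+M_FD-DS-M_\lambda C$. It has degree at most $p$ in $\lambda$. Its constant coefficient is $W-DS=0$. For $1\le j\le p$, its coefficient of $\lambda^j$ is $C_jQ+F_jD-C_{j-1}=0$. Hence $AV=VA$.

The increasing union of the spaces $U^{-m}K_+$ is dense in $K_0$. So the rule $TU^{-m}k=U^{-m}Ak$, for $k\in K_+$, defines the unique extension $T$ of $A$ that commutes with $U$. It satisfies $\|T^l\|=\|A^l\|$ for all $l$. Since (5) is triangular,
$$r(T)=r(A)\le\max\{r(S),\|F\|_\infty\}\le2 .$$

For $k,k'\in K_+$, the identity $A=A^*V^p$ gives $\langle Tk,k'\rangle=\langle U^pk,Tk'\rangle$. Translating by powers of $U$ yields $T=T^*U^p$. So $(T,U)$ is normal with spectrum in $bX_p$. By triangularity,
$$P_HT^lU^m|_H=P_HA^lV^m|_H=S^lQ^m\qquad(l,m\ge0).$$
This proves 2, and 2 trivially implies 1.

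**The parametrization.** The polynomial $F$ is recovered from $T$ by restriction to $H^2(\mathcal D)$. Conversely, for a dilation as in 2 we have $T=T_0$ in the first part of the proof, so $T$ is the unique commuting extension of an operator (5). This gives the bijection.

It remains to write out $T$ on $K_0\ominus K_+$. Since $V^{*p}A=A^*$, we have $V^{*(p+1)}AJ=V^*A^*J=A^*V^*J=0$. So $AJ$ has range in $\bigoplus_{k=0}^pV^kJ\mathcal D_*$, and
$$T\,U^{-m}J=\sum_{k=0}^pU^{k-m}JG_k,\qquad G_k=J^*V^{*k}AJ\qquad(m\ge1).\tag{7}$$
Formulas (5) and (7) give $T$ as a band matrix on $K_0$. ∎

For $p=1$ we have $F=F_0+F_0^*\lambda$. The norm condition says that $F_0$ has numerical radius at most $1$, and (1) becomes $S-S^*Q=DF_0D$. Then (5) is the restriction to $K_+$ of the operator in [13, Theorem 4.3]. By uniqueness of the commuting extension, $T$ is that operator.
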